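\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Deformed Calabi--Yau completions and torsors]
{A direct proof of the Kinjo--Masuda theorem on deformed Calabi--Yau completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
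\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sC}{\mathsf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth variety of dimension $n$ and let $X$ be a torsor under its canonical bundle. Kinjo and Masuda proved that $\Perf(X)$, with the Calabi--Yau structure given by its volume form, is a deformed $(n+1)$-Calabi--Yau completion of $\Perf(Y)$.

We give a short proof which works directly with Keller's tensor dg-category. The equivalence comes from lifting one map of bimodules, and the Calabi--Yau structures are compared by evaluating one Hochschild chain. The argument is valid over any field.
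\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The deformed Calabi--Yau completion of a smooth dg-category $\cA$, due to Keller \cite{Kel11}, is a tensor algebra over $\cA$ whose differential has been perturbed by a term of lower degree. The ring of functions on a torsor under a line bundle has a similar shape: it is filtered by the degree along the fibres, and the associated graded ring is a tensor algebra.

Kinjo and Masuda \cite{KM} showed that for the canonical bundle of a smooth variety the two constructions agree, Calabi--Yau structures included. They used this to present moduli stacks on local curves as global critical loci, which is an input for cohomological Donaldson--Thomas theory. The purpose of this paper is to deduce their theorem directly from the resemblance just described.

\subsection{Results}

Fix a field $k$, a smooth $k$-variety $Y$ of dimension $n$, and a class $c\in H^1(Y,\omega_Y)$. Denote by $\pi\colon X\to Y$ the associated $\omega_Y$-torsor. Locally on $Y$ it is the total space of $\omega_Y$, and the differentials of the tautological $n$-forms glue to a volume form $\vol_X$.

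\begin{thm}[= Lemma \ref{lem:lift} and Theorem \ref{thm:main}]\label{thm:intro}
The image of $c$ under the inclusion $H^1(Y,\omega_Y)\hookrightarrow\HH_{n-1}(\Perf(Y))$ has a unique negative cyclic lift $\tilde c$. The dg-functor $\pi^*$ extends to a Morita equivalence
\[
\Phi\colon \Pi_{n+1}(\Perf(Y),\tilde c)\longrightarrow\Perf(X),
\]
and $\Phi$ carries the canonical left $(n+1)$-Calabi--Yau structure of the completion to the one defined by $\vol_X$.
\end{thm}

For $k$ algebraically closed of characteristic zero, this is \cite[Theorems 1.1 and 4.3]{KM}.

\subsection{Strategy of the proof}

Put $L=\omega_Y^{-1}$. The functions on $X$ of degree at most one along the fibres form an extension
\[
0\to\cO_Y\to R_1\to L\to0
\]
with class $c$. The completion is generated over $\Perf(Y)$ by a cofibrant resolution $\theta$ of the bimodule attached to $L$. We lift the resolution map to $R_1$, ignoring differentials. The failure of the lift to be a chain map is exactly Keller's deformation term, so the lift defines a dg-functor $\Phi$. The degree filtration shows that $\Phi$ is a Morita equivalence.

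Up to a chain on $\Perf(Y)$, the Calabi--Yau structure of the completion is $B\kappa$, where $\kappa$ is the Casimir element and $B$ is Connes' operator. Over an affine open subset of $Y$, the functor $\Phi$ turns $\kappa$ into the tautological $n$-form, again up to a chain from the base, and $B$ becomes the de Rham differential. The terms from the base contribute nothing, because $Y$ has no nonzero $(n+1)$-forms.

\subsection{Relation to earlier works}

\begin{enumerate}
\item The only earlier proof we know is that of \cite{KM}. It rebuilds the completion from monads on presentable $\infty$-categories, treats the undeformed case by the Barr--Beck--Lurie theorem, converts a pushout of categories into a pushout of algebras, and computes the latter with the stack $[Y/\omega_Y]$. The Calabi--Yau structures are then compared by localizing the completion and returning to the undeformed case. None of these steps is needed here.

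The two proofs share the standard facts on Hochschild homology recalled in Section \ref{sec:prelim}. We also borrow from \cite{KM} the observation that two Calabi--Yau structures on $X$, being differential forms, can be compared locally. No result of \cite{KM} is assumed.

\item The case $c=0$ goes back to Keller \cite{Kel11} and Ikeda--Qiu \cite{IQ}. Hanihara and Nakajima \cite{HN} extend that case in another direction, to vector bundles of higher rank.

\item The description of the undeformed Calabi--Yau structure by the Casimir element is due to Keller \cite{Kel18} and Yeung \cite{Yeu}. Yeung also gives an explicit cycle in the deformed case, in a different model of negative cyclic homology. The definition by a pushout, which is the one used in \cite{KM}, is due to Bozec--Calaque--Scherotzke \cite{BCS}. Lemma \ref{lem:cycle} only unwinds that definition, using Keller's model of the pushout, and we claim no novelty for it.
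\end{enumerate}

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects background on Hochschild homology. Section \ref{sec:completion} recalls the completion and writes down a cycle for its Calabi--Yau structure. Section \ref{sec:main} contains the proof of Theorem \ref{thm:intro}. Section \ref{sec:app}, which plays no role in that proof, recalls how the global critical chart of a local curve follows.

\begin{NaC}\leavevmode
\begin{itemize}
\item The field $k$ is arbitrary until Section \ref{sec:app}. Varieties are separated, of finite type and of pure dimension.
\item Differentials have degree one, and a lower index denotes homological degree: $V_i=V^{-i}$.
\item A \emph{graded map} $f$ of dg-bimodules is a homogeneous bimodule map which need not respect differentials. We put $Df=d\circ f-(-1)^{|f|}f\circ d$ and call $f$ \emph{closed} if $Df=0$.
\item Cofibrancy of modules refers to the projective model structure. A cofibrant bimodule is projective as a graded bimodule. Since $k$ is a field, it is also cofibrant in each variable separately.
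\end{itemize}
\end{NaC}

\section{Preliminaries on dg-categories}\label{sec:prelim}

\subsection{Hochschild and negative cyclic chains}

Let $\cA$ be a small dg-category and $M$ an $\cA$-bimodule. We write $\sC(\cA,M)$ for the normalized Hochschild complex, $b$ for its total differential and $\HH_*(\cA,M)$ for its homology. A graded map $f\colon M\to N$ acts on chains through the coefficient, and
\begin{equation}\label{eq:leibniz}
b\,f(z)=(Df)(z)\qquad\text{for every cycle }z\in\sC(\cA,M).
\end{equation}
A dg-functor $\cA\to\cB$ makes $\cB$ an $\cA$-bimodule and induces a chain map from $\sC(\cA,\cB)$ to $\sC(\cB)\coloneqq\sC(\cB,\cB)$.

Connes' operator $B$ on $\sC(\cA)$ commutes with dg-functors and satisfies $B^2=bB+Bb=0$. The \textbf{negative cyclic homology} $\HC^-_*(\cA)$ is the homology of $\sC^-(\cA)=(\sC(\cA)[[u]],b+uB)$, where $u$ has homological degree $-2$.

Suppose that $\HH_i(\cA)=0$ for $i>m$. Then
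\begin{equation}\label{eq:top}
\HC^-_i(\cA)=0\quad(i>m),\qquad \HC^-_m(\cA)\cong\HH_m(\cA),
\end{equation}
and there is an exact sequence
\begin{equation}\label{eq:subtop}
0\to\HC^-_{m-1}(\cA)\to\HH_{m-1}(\cA)\xrightarrow{B}\HH_m(\cA).
\end{equation}
Indeed, a negative cyclic cycle of degree greater than $m$ can be killed one power of $u$ at a time. The rest follows from the long exact sequence of $0\to u\sC^-\to\sC^-\to\sC\to0$.

Now let $\cA$ be \textbf{smooth}, that is, perfect over $\cA^e=\cA^{\mathrm{op}}\otimes\cA$, and fix an integer $n$. Let $\theta$ be a cofibrant replacement of $\bR\!\Hom_{\cA^e}(\cA,\cA^e)[n]$. Duality for perfect modules provides a \textbf{Casimir cycle} $\kappa\in\sC_n(\cA,\theta)$ such that
\begin{equation}\label{eq:casimir}
H^p\Hom_{\cA^e}(\theta,M)\longrightarrow\HH_{n-p}(\cA,M),\qquad [f]\longmapsto[f(\kappa)],
\end{equation}
is bijective for all $M$ and $p$. A \textbf{left $n$-Calabi--Yau structure} on $\cA$ is a class in $\HC^-_n(\cA)$ whose Hochschild class corresponds under \eqref{eq:casimir} to a quasi-isomorphism $\theta\to\cA$; see \cite{BD}.

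\subsection{Perfect complexes}\label{ssec:cech}

Let $Y$ be a smooth variety of dimension $n$. Choose a finite ordered affine open cover $(U_i)$, and let $\check C$ denote the associated ordered \v Cech complex. Every perfect complex on $Y$ is quasi-isomorphic to a bounded complex of vector bundles \cite[\S2.3]{LS}. We may therefore use the usual \v Cech model for $\cA=\Perf(Y)$. Its objects are the bounded complexes of vector bundles, its morphism complexes are
\[
\cA(P,Q)=\check C(\cHom(P,Q)),
\]
and composition is the cup product. For an affine variety we take the cover with one member. Projection to the component indexed by $i$ is then a dg-functor $\Perf(Y)\to\Perf(U_i)$, which we call restriction.

A quasi-coherent sheaf $F$ gives an $\cA$-bimodule
\[
\ul F(P,Q)=\check C(\cHom(P,Q\otimes F)).
\]
The functor $F\mapsto\ul F$ is exact and preserves filtered unions, and $\ul{\cO_Y}=\cA$.

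\subsection{Hochschild homology of a smooth variety}

Let $\Delta\colon Y\to Y\times Y$ be the diagonal. We use two standard results.

\begin{thm}\label{thm:standard}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 8.9]{Toe}, \cite[Theorem 4.7, Corollary 4.8]{BFN})} There is an equivalence $\Dqc(Y\times Y)\simeq D(\cA^e)$ which sends $K$ to the bimodule
\[
M_K(P,Q)=\bR\Gamma(Y\times Y,(P^\vee\boxtimes Q)\otimes K),
\]
and in particular sends $\Delta_*F$ to $\ul F$. The pairings $P^\vee\boxtimes P\to\Delta_*\cO_Y$ induce a natural quasi-isomorphism
\begin{equation}\label{eq:trace}
\sC(\cA,M_K)\simeq\bR\Gamma(Y\times Y,\Delta_*\cO_Y\otimes^{\bL}K)\simeq\bR\Gamma(Y,\bL\Delta^*K).
\end{equation}
\item \textup{(Hochschild--Kostant--Rosenberg; \cite[Theorem 3.4.4, Proposition 2.3.3]{Lod})} For a smooth commutative $k$-algebra $A$ and a flat $A$-module $M$, the formula
\[
m\otimes da_1\cdots da_q\longmapsto\sum_{\tau\in S_q}\sgn(\tau)\,m\otimes a_{\tau(1)}\otimes\dots\otimes a_{\tau(q)}
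\]
defines an isomorphism $M\otimes_A\Omega_A^q\cong\HH_q(A,M)$. For $M=A$ it identifies the de Rham differential with $B$.
\end{enumerate}
\end{thm}

The pairings in (1) commute with restriction to open subsets, hence so does \eqref{eq:trace}. For $Y=\Spec A$, the Morita equivalence $A\to\Perf(Y)$ turns \eqref{eq:trace} into the usual identification $\HH_*(A,-)=\Tor_*^{A\otimes A}(A,-)$.

\begin{cor}\label{cor:eps}
For vector bundles $F$ on $Y$ there are natural maps
\[
\eps\colon H^p(Y,F\otimes\omega_Y)\longrightarrow\HH_{n-p}(\cA,\ul F),
\]
which are bijective for $p\le0$ and injective for $p=1$. They commute with connecting homomorphisms and with restriction to each $U_i$.
\end{cor}

\begin{proof}
By (2), the complex $\bL\Delta^*\Delta_*\cO_Y$ has cohomology sheaf $\Omega_Y^q$ in degree $-q$. Truncation gives a map $\omega_Y[n]\to\bL\Delta^*\Delta_*\cO_Y$ whose cone lies in degrees greater than $-n$. Since $\Delta_*F=\mathrm{pr}_1^*F\otimes\Delta_*\cO_Y$, we have $\bL\Delta^*\Delta_*F=F\otimes\bL\Delta^*\Delta_*\cO_Y$. Now tensor the truncation map with $F$, take cohomology and apply \eqref{eq:trace}.
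\end{proof}

Here the shift is placed to the right of $F$, so that no sign appears in the connecting homomorphisms. For $F=\cO_Y$ and $p=1$, the map $\eps$ is the inclusion in Theorem \ref{thm:intro}. In characteristic zero it is the inclusion of a summand in the HKR decomposition.

The corollary gives $\HH_i(\cA)=0$ for $i>n$, so \eqref{eq:top} yields
\begin{equation}\label{eq:forms}
\HC^-_{n+1}(\cA)=0,\qquad\HC^-_n(\cA)\cong\HH_n(\cA)\cong H^0(Y,\omega_Y).
\end{equation}
It is through this identification that a nowhere vanishing top form on a smooth variety defines a left Calabi--Yau structure \cite[\S5]{BD}.

The diagonal is a regular immersion, so $\Delta_*\cO_Y$ is perfect and $\cA$ is smooth. Thus $\theta$ and $\kappa$ are defined. Put $L=\omega_Y^{-1}$, and let $1$ denote the canonical section of $L\otimes\omega_Y=\cO_Y$.

\begin{lem}\label{lem:sigma}
There is a quasi-isomorphism $\sigma\colon\theta\to\ul L$ with $[\sigma(\kappa)]=\eps(1)$. It is unique up to homotopy.
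\end{lem}

\begin{proof}
The functor $\HH_n(\cA,-)$ on $D(\cA^e)$ is corepresented by $\theta$. By \eqref{eq:trace} it is also corepresented by the kernel $(\Delta_*\cO_Y)^\vee[n]$, which the Koszul resolution identifies with $\Delta_*L$. Hence there is a quasi-isomorphism $\sigma'\colon\theta\to\ul L$. Write $[\sigma'(\kappa)]=\eps(f)$ with $f\in H^0(Y,\cO_Y)$.

Since $\End(\Delta_*L)=H^0(Y,\cO_Y)$, every morphism $\theta\to\ul L$ is homotopic to $g\sigma'$ for some function $g$. The map \eqref{eq:casimir} sends $g\sigma'$ to $\eps(gf)$. As this map is surjective, $f$ is a unit, and we take $\sigma=f^{-1}\sigma'$. Uniqueness is the injectivity of \eqref{eq:casimir}.
\end{proof}

\section{Deformed Calabi--Yau completion of dg-categories}\label{sec:completion}

In this section $\cA$ is any smooth dg-category, and $\tilde c\in\HC^-_{n-1}(\cA)$ is a class with Hochschild class $c$.

\subsection{Keller's construction}\label{ssec:keller}

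By \eqref{eq:casimir} we may choose a closed graded map $\delta\colon\theta\to\cA$ of degree one with $[\delta(\kappa)]=c$. The \textbf{deformed Calabi--Yau completion} $\Pi=\Pi_{n+1}(\cA,\tilde c)$ is the tensor category
\[
T_\cA(\theta)=\cA\oplus\theta\oplus(\theta\otimes_\cA\theta)\oplus\cdots,
\]
equipped with the differential which extends that of $\cA$ and sends $t\in\theta$ to $dt+\delta(t)$; see \cite[\S5]{Kel11} and \cite[\S2]{Kel18}. Any choice of $\delta$ will do: the substitution $t\mapsto t+g(t)$ identifies the dg-category built from $\delta+Dg$ with the one built from $\delta$.

Put $\gamma_0=\delta(\kappa)$. After adding a boundary, we may represent $\tilde c$ by a cycle with constant term $\gamma_0$. We write this cycle as
\[
\gamma_0+u\gamma_+,\qquad\gamma_+=\gamma_1+u\gamma_2+\cdots.
\]
The cycle condition gives
\begin{equation}\label{eq:gamma}
(b+uB)\gamma_+=-B\gamma_0,\qquad\text{and in particular}\qquad b\gamma_1=-B\gamma_0.
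\end{equation}

\subsection{A cycle for the Calabi--Yau structure}

We recall the definition of the canonical left Calabi--Yau structure on $\Pi$ from \cite[\S5]{BCS} and \cite[\S3.4]{KM}.

Let $s\colon\theta\to\theta[-1]$ be the canonical closed isomorphism of degree one, and put $\kappa'=s(\kappa)$. The undeformed $n$-Calabi--Yau completion is $\cG=T_\cA(\theta[-1])$. Its tautological Hochschild class is $[\kappa']$, and its Calabi--Yau structure is $[B\kappa']$ \cite[Theorem 1.1]{Kel18}. Let $i_0,i_c\colon\cG\to\cA$ be the dg-functors which are the identity on $\cA$ and are given on $\theta[-1]$ by $0$ and by $\delta s^{-1}$, respectively. Their homotopy pushout is $\Pi$ \cite[Proposition 5.5]{Kel11}.

The cycles $i_0(B\kappa')=0$ and $i_c(B\kappa')=B\gamma_0$ come with null-homotopies in $\sC^-(\cA)$, the second one being provided by $\tilde c$. In $\sC^-(\Pi)$ these become two null-homotopies of one cycle. Their difference is, by definition, the \textbf{canonical Calabi--Yau structure} $\eta\in\HC^-_{n+1}(\Pi)$. The order of the subtraction is fixed so that $\tilde c=0$ gives Keller's class $[B\kappa]$. We will not need to know in advance that $\eta$ is non-degenerate.

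\begin{lem}\label{lem:cycle}
Assume that $\HC^-_{n+1}(\cA)=0$. Regard $\kappa$ and $\gamma_+$ as chains on $\Pi$ through the inclusions of $\theta$ and $\cA$. Then $\eta=[B\kappa-\gamma_+]$.
\end{lem}

\begin{proof}
We use the model of the pushout from the proof of \cite[Proposition 5.5]{Kel11}. Let $\cD$ be the tensor category of the contractible bimodule $(\theta[-1]\oplus\theta,\,d+s)$. Then $i_0$ is the cofibration $\cG\hookrightarrow\cD$ followed by the augmentation $\cD\to\cA$, which is a quasi-equivalence. Dg-categories over a field form a left proper model category \cite{Hol}, so the homotopy pushout is the strict pushout
\[
\xymatrix{
\cG\ar@{^{(}->}[r]\ar[d]_{i_c}&\cD\ar[d]\\
\cA\ar[r]&\Pi.
}
\]
The right vertical arrow is $\delta s^{-1}$ on $\theta[-1]$ and the identity on $\theta$.

In $\sC(\cD)$ we have $b\kappa=\kappa'$ by \eqref{eq:leibniz}. Together with \eqref{eq:gamma}, this gives
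\begin{align*}
(b+uB)B\kappa&=-B\kappa'&&\text{in }\sC^-(\cD),\\
(b+uB)\gamma_+&=-i_c(B\kappa')&&\text{in }\sC^-(\cA).
\end{align*}
Since $\HC^-_{n+1}(\cD)\cong\HC^-_{n+1}(\cA)=0$, the primitives of these two cycles are unique up to boundaries. So $B\kappa$ and $\gamma_+$ represent the null-homotopies in the definition of $\eta$.
\end{proof}

\section{Completions and canonical torsors}\label{sec:main}

From now on $Y$ is a smooth variety of dimension $n$, $\cA=\Perf(Y)$ is the model of \S\ref{ssec:cech}, and $c\in H^1(Y,\omega_Y)$.

\subsection{The torsor and its volume form}

Represent $c$ by a \v Cech cocycle $(c_{ij})$. The torsor $\pi\colon X\to Y$ is glued from the affine charts $V_i=\Tot(\omega_{U_i})$, a point $v$ of $V_i$ being identified with the point $v+c_{ij}$ of $V_j$.

Let $R=\pi_*\cO_X$, and let $R_m\subset R$ be the subsheaf of functions of degree at most $m$ along the fibres. A translation does not change the leading term of a polynomial. Hence the associated graded algebra of $R$ is $\bigoplus_{m\ge0}L^m$, and in particular there is an exact sequence
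\begin{equation}\label{eq:ext}
0\to\cO_Y\to R_1\to L\to0.
\end{equation}
The chart $V_i$ splits this sequence over $U_i$. The splitting is a section $\lambda_i$ of $R_1\otimes\omega_Y$ over $U_i$ which lifts $1$. Viewed as an $n$-form on $V_i$, it is the tautological form. By construction $\lambda_j-\lambda_i=c_{ij}$, and this has two consequences.

First, the connecting homomorphism $\partial$ of \eqref{eq:ext} tensored with $\omega_Y$ satisfies
\begin{equation}\label{eq:class}
\partial(1)=c.
\end{equation}
Second, as $dc_{ij}=0$ for degree reasons, the forms $d\lambda_i$ glue to an $(n+1)$-form $\vol_X$. If $\alpha$ is a local generator of $\omega_Y$ and $x$ is the dual fibre coordinate on $V_i$, then $\lambda_i=x\,\pi^*\alpha$ and $\vol_X=dx\wedge\pi^*\alpha$. Thus $\vol_X$ vanishes nowhere.

\begin{lem}\label{lem:lift}
The class $\eps(c)$ has a unique lift $\tilde c\in\HC^-_{n-1}(\cA)$.
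\end{lem}

\begin{proof}
By \eqref{eq:subtop} it suffices to show that $B\eps(c)\in\HH_n(\cA)=H^0(Y,\omega_Y)$ is zero. Its restriction to each $U_i$ is zero, because $c|_{U_i}=0$.
\end{proof}

\subsection{The comparison functor}

We form $\Perf(X)$ with the cover $(V_i)$, so that
\[
\Perf(X)(\pi^*P,\pi^*Q)=\ul R(P,Q).
\]
Take $\sigma\colon\theta\to\ul L$ as in Lemma \ref{lem:sigma}. The map $\ul{R_1}\to\ul L$ is surjective and $\theta$ is projective as a graded bimodule, so $\sigma$ lifts to a graded map of degree zero
\[
\phi\colon\theta\longrightarrow\ul{R_1}.
\]
As $\sigma$ is closed, the closed map $\delta\coloneqq D\phi$ takes values in $\ul{\cO_Y}=\cA$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:key}
\delta(\kappa)=b\,\phi(\kappa).
\end{equation}
The chain $\phi(\kappa)$ lifts the cycle $\sigma(\kappa)$, so its boundary computes the connecting homomorphism of \eqref{eq:ext} in Hochschild homology. By Corollary \ref{cor:eps} and \eqref{eq:class},
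\[
[\delta(\kappa)]=\partial[\sigma(\kappa)]=\partial\eps(1)=\eps(\partial(1))=\eps(c).
\]
We may therefore use this $\delta$ to construct $\Pi=\Pi_{n+1}(\cA,\tilde c)$ as in \S\ref{ssec:keller}.

By the universal property of the tensor category, there is a unique functor of graded categories
\[
\Phi\colon\Pi\longrightarrow\Perf(X)
\]
which is $\pi^*$ on $\cA$ and $\phi$ on $\theta$. It is a dg-functor, since $d\phi(t)=\phi(dt)+\delta(t)$ for $t\in\theta$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The dg-functor $\Phi$ is a Morita equivalence, and $\Phi(\eta)=\vol_X$ in $\HC^-_{n+1}(\Perf(X))\cong H^0(X,\omega_X)$.
\end{thm}

\begin{proof}
\emph{The equivalence.} Filter the morphism complexes of $\Pi$ by the subcomplexes $\bigoplus_{j\le m}\theta^{\otimes j}$, and filter $\ul R$ by the $\ul{R_m}$. Both filtrations are exhaustive and start at $m=0$, and $\Phi$ respects them. On the graded pieces it induces
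\[
\sigma_m\colon\theta^{\otimes m}\to\ul{L^m},\qquad t_1\otimes\dots\otimes t_m\mapsto\sigma(t_1)\cdots\sigma(t_m).
\]
The map $\sigma_0$ is the identity. For $m\ge1$, the map $\sigma_m$ is the composite
\[
\theta\otimes_\cA\theta^{\otimes(m-1)}
\xrightarrow{1\otimes\sigma_{m-1}}\theta\otimes_\cA\ul{L^{m-1}}
\xrightarrow{\sigma\otimes1}\ul L\otimes_\cA\ul{L^{m-1}}
\longrightarrow\ul{L^m}.
\]
For each object $Q$, the right module $\theta(-,Q)$ is cofibrant, and $\ul L(-,Q)=\cA(-,Q\otimes L)$ is representable. So the first arrow is a quasi-isomorphism by induction. The second is one because a quasi-isomorphism of cofibrant modules is a homotopy equivalence. The third is an isomorphism by the Yoneda lemma. Hence every $\sigma_m$ is a quasi-isomorphism, and $\Phi$ is quasi-fully faithful.

Suppose that $G\in\Dqc(X)$ satisfies $\bR\!\Hom(\pi^*P,G)=0$ for all $P\in\cA$. Then $\pi_*G=0$, and so $G=0$ because $\pi$ is affine. A set of perfect complexes with zero right orthogonal generates $\Perf(X)$ under shifts, cones and summands \cite[Theorems 2.1.2 and 3.1.1]{BvdB}. Thus $\Phi$ is a Morita equivalence.

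\medskip
\emph{The Calabi--Yau structures.} By \eqref{eq:forms}, Lemma \ref{lem:cycle} applies, so the Hochschild class of $\eta$ is $[B\kappa-\gamma_1]$. By \eqref{eq:forms} for $X$, it is enough to show that the cycle $\Phi(B\kappa-\gamma_1)$ restricts to the class $d\lambda_i$ on each chart. Fix $i$ and write $U=U_i$, $V=V_i$.

The splitting $R_1|_U=\cO_U\oplus L|_U$ decomposes the restriction of $\phi(\kappa)$ as
\[
\phi(\kappa)|_U=h+z,\qquad h\in\sC_n(\Perf(U)),\quad z=\sigma(\kappa)|_U\in\sC_n(\Perf(U),\ul L).
\]
Here $z$ is a cycle, so \eqref{eq:key} gives $bh=\gamma_0|_U$. Let $\iota\colon\sC(\Perf(U),\ul L)\to\sC(\Perf(V))$ be the chain map induced by the inclusion of $L|_U$ in $R|_U$ as the linear functions. Then
\begin{equation}\label{eq:local}
\Phi(B\kappa-\gamma_1)|_V=B\iota(z)+\pi^*\bigl(Bh-\gamma_1|_U\bigr).
\end{equation}
By \eqref{eq:gamma},
\[
b\bigl(Bh-\gamma_1|_U\bigr)=-(B\gamma_0+b\gamma_1)|_U=0.
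\]
Since $\HH_{n+1}(\Perf(U))=0$, the last term of \eqref{eq:local} is a boundary.

The formula in Theorem \ref{thm:standard}(2) shows that $\iota$ acts on homology as
\[
\Gamma(U,L\otimes\Omega_Y^q)\to\Gamma(V,\Omega_X^q),\qquad\ell\otimes\alpha\mapsto\ell\,\pi^*\alpha.
\]
By Lemma \ref{lem:sigma}, the class of $z$ is $1\in\Gamma(U,L\otimes\omega_Y)$, so the class of $\iota(z)$ is $\lambda_i$. Therefore \eqref{eq:local} represents $d\lambda_i=\vol_X|_V$.
\end{proof}

\begin{rmk}[Naturality]
Up to homotopy, $\Phi$ does not depend on the choices of $\sigma$ and $\phi$. Indeed, $\sigma$ is unique up to homotopy, and a homotopy lifts to $\ul{R_1}$. So any other choice has the form $\phi'=\phi+g+D\psi$, with graded maps $g\colon\theta\to\cA$ of degree $0$ and $\psi\colon\theta\to\ul{R_1}$ of degree $-1$. Then $\delta'=\delta+Dg$. After the identification $t\mapsto t+g(t)$ of \S\ref{ssec:keller}, the two dg-functors agree on $\cA$ and differ by $D\psi$ on $\theta$. Extending $\psi$ to an $\cA$-linear $(\Phi',\Phi)$-derivation gives a homotopy between them.
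\end{rmk}

\begin{rmk}[Signs]
Attaching a torsor to a cohomology class involves a sign convention, and ours is \eqref{eq:class}. The opposite convention gives the same variety over $Y$, through $v\mapsto-v$, with $\vol_X$ replaced by $-\vol_X$. On the categorical side this corresponds to reversing the subtraction in the definition of $\eta$.
\end{rmk}

\section{Application to local curves}\label{sec:app}

For completeness we recall from \cite[\S5]{KM} how the global critical chart follows. Let $k$ be algebraically closed of characteristic zero. Write $\fM_\cA$ for the derived moduli stack of objects of a dg-category $\cA$ \cite{TV}. For a smooth variety $Z$, the stack $\fM_Z=\fM_{\Perf(Z)}$ classifies perfect complexes with proper support, and $\Perf(Z)$ is of finite type \cite{Efi}.

We use the following case of \cite[Corollary 6.19]{BCS}. If $\cA$ is of finite type, then a class $w\in\HH_0(\cA)$ defines a function $f$ on $\fM_\cA$, and $\fM_{\Pi_3(\cA,Bw)}$ is equivalent to the derived critical locus $\Crit(f)$ as a $(-1)$-shifted symplectic stack.

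\begin{cor}[{\cite[\S5]{KM}}]
Let $0\to L_1\to N\to L_2\to0$ be an extension of line bundles on a smooth projective curve $C$, with $\det N\cong\omega_C$. Put $X=\Tot_C(N)$ and $Y=\Tot_C(L_2)$. Then $\fM_X\simeq\Crit(f)$ as $(-1)$-shifted symplectic stacks, for some function $f$ on $\fM_Y$.
\end{cor}

\begin{proof}
Let $p\colon Y\to C$ be the projection. The map $X\to Y$ is a torsor under $p^*L_1\cong\omega_Y$, and local splittings of the extension trivialize it. Two splittings differ by a linear map $L_2\to L_1$. So the resulting cocycle $c_{ij}$ is locally of the form $y\,dy\wedge p^*a$, where $y$ is a linear fibre coordinate on $Y$ and $a$ is a $1$-form on $C$.

Let $w_{ij}$ be half the contraction of $c_{ij}$ with the Euler vector field $y\partial_y$. This is a cocycle, locally equal to $\frac12y^2p^*a$, and $dw_{ij}=c_{ij}$. The HKR decomposition identifies $B$ with $d$. Hence, up to sign, $(w_{ij})$ defines a class $w\in H^1(Y,\Omega^1_Y)\subset\HH_0(\Perf(Y))$ such that $Bw\in\HC^-_1(\Perf(Y))$ lifts $\eps(c)$. Lemma \ref{lem:lift} gives $Bw=\tilde c$, and we conclude by Theorem \ref{thm:main} and the result of \cite{BCS} quoted above.
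\end{proof}

\end{document}
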